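\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A characterization of the attainable set\\ for scalar conservation laws with nonconvex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the profiles that entropy solutions of a one-dimensional scalar conservation law can attain at a given time, for a flux with any number of inflection points. The controls are initial or boundary data subject to pointwise bounds, and a time-dependent source is allowed. A profile is attainable if and only if it crosses no bang-bang solution more often than Sturm's principle permits. The same conditions give the exact distance from any target to the attainable set. For a flux with one inflection point we derive explicit Oleinik-type inequalities of every order, and we prove that conditions involving a bounded number of points and derivatives cannot describe the attainable set.

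\medskip\noindent
{\bf Key words.} conservation laws, nonconvex flux, attainable set, bang-bang control, Oleinik inequality

\smallskip\noindent
{\bf AMS Mathematics Subject Classification.} 35L65, 35Q93, 93B03, 93C20.
\end{abstract}

\section{Introduction and main results}

Consider the scalar balance law
\begin{equation}\label{eq}
\partial_tu+\partial_xf(u)=h(t),\qquad t\in(0,T),\quad x\in(a,b),
\end{equation}
where $(a,b)$ is a bounded interval or the whole line. A basic question in the control theory of \eqref{eq} is which profiles $\psi=u(T,\cdot)$ an entropy solution can attain when one acts on the boundary data or on the initial datum.

For a strictly convex flux the answer goes back to Ancona and Marson \cite{AM}; see also \cite{AGG,Ho}. It is expressed by variants of Oleinik's inequality
\begin{equation}\label{ole}
\partial_x f'(\psi)\le 1/T,
\end{equation}
which says that backward characteristics do not cross. There are analogous results for convex Hamilton--Jacobi equations \cite{CP,EZ} and for convex fluxes with a spatial discontinuity \cite{AT}. The effect of a source control $h(t)$ in the convex case was studied in \cite{Ch,Pe}.

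Without convexity, characteristics are refracted by contact discontinuities \cite{Da}, and \eqref{ole} fails \cite{JS}. The available controllability results give sufficient conditions. L\'eautaud \cite{Le} treated constant targets. Andreianov, Donadello and Marson \cite{ADM} found a class of attainable profiles for a flux with one inflection point. Ancona and Nguyen \cite{AN}, whose paper is our starting point, used boundary and source controls to reach $C^1$ targets for a general flux, but their results on discontinuous targets require a convex or concave flux. To our knowledge, no necessary and sufficient condition was known for a flux that changes convexity, even for $f(u)=u^3$.

In this paper we give such a condition. Our standing assumption is
\begin{itemize}
\item[{\bf (H1)}] $f\in C^2(\R)$ is not affine on any interval, and $h\in C^0([0,T])$.
\end{itemize}
We treat initial and boundary data as a single function on the curve
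\[
\Gamma=\big((0,T)\times\{a\}\big)\cup\big(\{0\}\times[a,b]\big)\cup\big((0,T)\times\{b\}\big).
\]
We order $\Gamma$ by running from $(T,a)$ down to $(0,a)$, across to $(0,b)$, and up to $(T,b)$. If $(a,b)=\R$, then $\Gamma=\{0\}\times\R$. For $g\in L^\infty(\Gamma)$, let $u_g$ be the entropy solution with data $g$, the boundary conditions being understood as in \cite{BLN}. Given $g^-\le g^+$ in $L^\infty(\Gamma)$, set
\[
Sg=u_g(T,\cdot),\qquad \U=\{g:\ g^-\le g\le g^+\},\qquad \A=\{Sg:\ g\in\U\}.
\]
The data are prescribed wherever $g^-=g^+$. Thus $\A$ may be the set attainable from a given initial state with one or two boundary controls, or the set attainable by choosing the initial state.

\begin{definition}
A \emph{word} is a sequence $\sigma=(\sigma_0,\dots,\sigma_n)$, $n\ge0$, of alternating signs $\pm1$. A function $w$ on $(a,b)$ or on $\Gamma$ \emph{contains $\sigma$ above the level $\rho\ge0$} if there are sets of positive measure $E_0<\dots<E_n$ such that $\sigma_jw>\rho$ on $E_j$. For $\rho=0$ we say that $w$ \emph{contains} $\sigma$. A vector $\zeta$ contains $\sigma$ if $\sigma_j\zeta_{i_j}>0$ for some $i_0<\dots<i_n$.

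A control $\beta$ is \emph{bang-bang of type $\sigma$} if $\Gamma$ splits into consecutive, possibly empty, arcs $\Gamma_0,\dots,\Gamma_n$ such that $\beta=g^+$ on $\Gamma_j$ when $\sigma_j=1$, and $\beta=g^-$ on $\Gamma_j$ when $\sigma_j=-1$. We then say that $\beta$ has at most $n$ switches.
\end{definition}

\begin{theorem}\label{main}
Assume {\bf (H1)}. A function $\psi\in L^\infty(a,b)$ belongs to $\A$ if and only if it satisfies the following condition for every $n\ge0$.
\begin{itemize}
\item[$({\rm S}_n)$] If $\beta$ is bang-bang of type $\sigma=(\sigma_0,\dots,\sigma_n)$, then $\psi-S\beta$ does not contain $\sigma$.
\end{itemize}
Moreover, for every $\psi\in L^\infty(a,b)$, with the convention $\sup\emptyset=0$,
\begin{equation}\label{dual}
\min_{g\in\U}\|\psi-Sg\|_{L^\infty}=\sup\left\{\rho\ge0:\
\begin{array}{l}\text{for some $\sigma$ and some bang-bang $\beta$ of type $\sigma$,}\\
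\text{$\psi-S\beta$ contains $\sigma$ above the level $\rho$}\end{array}\right\}.
\end{equation}
\end{theorem}

\begin{remark}
Condition $({\rm S}_n)$ compares $n+1$ values of $\psi$ with an $n$-parameter family of solutions. Condition $({\rm S}_0)$ reads $Sg^-\le\psi\le Sg^+$. For the Cauchy problem with $h=0$ and constant bounds, $({\rm S}_1)$ compares $\psi$ with the translates of two Riemann solutions. If $f$ is strictly convex, the comparison with the rarefaction waves says that $x-Tf'(\psi(x))$ is nondecreasing, which is \eqref{ole}. If $h$ is also a control, or if no bounds are imposed, the attainable set is the union of the sets $\A$ over $h$, or over $g^\pm$.
\end{remark}

When finitely many quantities are prescribed, finitely many switches suffice. Given bounded intervals $I_1<\dots<I_N$ in $(a,b)$, let $F(g)\in\R^N$ be the vector of the averages of $Sg$ over these intervals.

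\begin{theorem}\label{finite}
Assume {\bf (H1)}, and let $c\in\R^N$. Exactly one of the following holds.
\begin{itemize}
\item[(i)] $c=F(\beta)$ for a bang-bang control $\beta$ with at most $N$ switches.
\item[(ii)] There are a bang-bang control $\beta$ of type $(\sigma_0,\dots,\sigma_n)$, $n<N$, and indices $i_0<\dots<i_n$ such that
\[
\sigma_j\big(c_{i_j}-F_{i_j}(\beta)\big)=|c-F(\beta)|_\infty>0,\qquad j=0,\dots,n.
\]
\end{itemize}
Every $\beta$ as in (ii) is a global minimizer of $|c-F(g)|_\infty$ over $\U$.
\end{theorem}

Next we ask what replaces \eqref{ole} as a differential inequality, and whether infinitely many orders are really needed. We answer both questions for the class of fluxes with one inflection point.
\begin{itemize}
\item[{\bf (H2)}] $(a,b)=\R$, $h=0$, and $g^-\equiv m<0<M\equiv g^+$. The flux is $C^\infty$, with $uf''(u)>0$ for $u\ne0$, $f'''(0)>0$, and $f'(u)\to+\infty$ as $|u|\to\infty$.
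\end{itemize}
The last requirement can be met by changing $f$ outside $[m,M]$. For $p\ne0$, the tangent to the graph of $f$ at $p$ meets the graph at exactly one other point $p^\sharp$. We write $p_0=p$ and $p_{k+1}=p_k^\sharp$.

Given a profile $\psi$, take $p=\psi(x)$ and set $\lambda_k(x)=f'(p_k(x))$. With primes denoting derivatives in $x$, define recursively
\begin{equation}\label{tk}
\begin{aligned}
\Omega_1&=\{\psi\ne0,\ \lambda_0'>1/T\},& t_1&=T-1/\lambda_0'\quad\text{on }\Omega_1,\\
t_{k+1}&=t_k+\frac{\lambda_k-\lambda_{k-1}}{\lambda_k'}\,t_k'\quad\text{on }\Omega_k,\qquad&
\Omega_{k+1}&=\{x\in\Omega_k:\ t_{k+1}>0\}.
\end{aligned}
\end{equation}
The coefficient of $t_k'$ is positive, as we check in Section \ref{s3}. The set $\Omega_1$ is where \eqref{ole} fails, and $t_k$ involves $k$ derivatives of $\psi$. The inequalities that replace \eqref{ole} are
\begin{equation}\label{O}
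t_{k+1}\le t_k\quad\text{and}\quad m\le p_k\le M\qquad\text{on }\Omega_k,\quad\text{for all }k\ge1 .
\end{equation}

The $t_k$ are the times at which a backward characteristic is refracted. To make this precise, take a point $x$, a state $p$, and times $T=\tau_0\ge\tau_1\ge\cdots$ that are eventually zero. The associated \emph{polygon} is the curve with $\xi(T)=x$ and $\dot\xi=f'(p_k)$ on $(\tau_{k+1},\tau_k)$. Its $k$-th side \emph{carries} the state $p_k$. We call the polygon a \emph{characteristic} of an entropy solution $u$ if, for every $k$, replacing $u$ by $p_k$ on the left of $\xi$, or on the right of $\xi$, gives an entropy solution for $\tau_{k+1}<t<\tau_k$. Finally, $\xi_\psi(\cdot,x)$ denotes the polygon with $p=\psi(x)$ and
\begin{equation}\label{tau}
\tau_k(x)=t_k(x)\ \text{ if }x\in\Omega_k,\qquad \tau_k(x)=0\ \text{ otherwise}\qquad(k\ge1).
\end{equation}

\begin{theorem}\label{explicit}
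Assume {\bf (H2)}.
\begin{itemize}
\item[(i)] Every $\psi\in\A$ satisfies \eqref{O} almost everywhere. The derivatives in \eqref{tk} exist a.e.\ as approximate derivatives.
\item[(ii)] Let $\psi:\R\to[m,M]$ be $C^\infty$ outside finitely many points $x_i$, at which it has nonzero one-sided limits. Then $\psi\in\A$ if and only if \eqref{O} holds outside these points and, for each $i$,
\begin{itemize}
\item[{\rm (J)}] the limit polygons satisfy $\xi_\psi(\cdot,x_i-)\le\xi_\psi(\cdot,x_i+)$, and both are characteristics of some entropy solution $w_i$ with values in $[m,M]$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
The limits in (J) exist whenever \eqref{O} holds. Condition (J) concerns one jump at a time, and it depends only on the finitely many numbers $\psi(x_i\pm)$, $\tau_k(x_i\pm)$. It holds if the two polygons are straight and carry states that are equal or form an admissible shock. We do not have a closed formula for (J) in general. Theorem \ref{main} covers all profiles.
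\end{remark}

\begin{theorem}\label{nofinite}
Assume {\bf (H2)}. For every $N\ge1$ there is a piecewise smooth $\psi\notin\A$ with the following property. Given any $N+1$ points, counted with multiplicity, there is $\tilde\psi\in\A$ such that $\tilde\psi-\psi\in C_c^\infty(\R)$ vanishes at these points. In particular, $\psi$ satisfies $({\rm S}_0),\dots,({\rm S}_N)$.
\end{theorem}

Hence no family of conditions involving a bounded number of points and of derivatives can characterize $\A$, and the hierarchy in Theorem \ref{main} cannot be truncated.

The necessity of $({\rm S}_n)$ comes from Sturm's principle that the difference of two solutions gains no sign changes; see \cite{Ma} for parabolic equations. Kim \cite{Ki} used this principle to generalize \eqref{ole} by comparison with fundamental solutions. Our main contribution is the converse, proved in Section \ref{s2}. We regard the control problem as a nonlinear version of Markov's moment problem for a Chebyshev system \cite{KN}, and we replace the separation of convex sets by a degree argument. The parametrization of bang-bang functions by a sphere is taken from \cite{HR,Pi}, and Lemma \ref{degree} is in the spirit of Ky Fan's lemma \cite{Fa}. A linear precursor of Theorem \ref{finite} is in \cite{Gl}. Section \ref{s3} builds on Dafermos' description of characteristics \cite{Da}, and our notion of characteristic is a variant of the admissible boundaries of \cite{BM}. Section \ref{s4} treats two models, and the Appendix proves two auxiliary lemmas.

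\section{Attainable profiles for a general flux}\label{s2}

\subsection{Compactness and sign changes}

We use only the following properties of $S$. Both follow from standard tools, and they are proved in the Appendix.

\begin{lemma}\label{compact}
The set $\A$ is sequentially weakly$^*$ compact in $L^\infty(a,b)$. If $g_\nu\in\U$ and $g_\nu\to g$ in $L^1_{loc}(\Gamma)$, then $Sg_\nu\to Sg$ weakly$^*$.
\end{lemma}

\begin{lemma}\label{sturm}
If $g,\tilde g\in\U$ and $Sg-S\tilde g$ contains a word $\sigma$, then $g-\tilde g$ contains $\sigma$.
\end{lemma}

\begin{lemma}\label{nec}
If $g\in\U$ and $\beta$ is bang-bang of type $\sigma$, then $Sg-S\beta$ does not contain $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $g^-\le g\le g^+$ everywhere, so that $\sigma_j(g-\beta)\le0$ on $\Gamma_j$. If the claim fails, Lemma \ref{sturm} gives points $e_0<\dots<e_n$ with $\sigma_j(g-\beta)(e_j)>0$. Thus $e_j\notin\Gamma_j$. By induction on $j$, the point $e_j$ lies in an arc of index greater than $j$. This is impossible for $j=n$.
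\end{proof}

\subsection{The converse of Sturm's principle}

For $\zeta\in\R^N\setminus\{0\}$, let $\sigma(\zeta)$ be the word obtained from the signs of the nonzero entries by merging consecutive equal signs. Then $\zeta$ contains $\sigma(\zeta)$ but not $-\sigma(\zeta)$. Set $B=\{z\in\R^N:\sum_i|z_i|\le1\}$.

\begin{lemma}\label{degree}
If $R:B\to\R^N\setminus\{0\}$ is continuous, then $R(z)$ contains $\sigma(z)$ for some $z\in\partial B$.
\end{lemma}

\begin{proof}
Write $\lfloor y\rfloor_\pm=\max\{\pm y,0\}$. For $\zeta\in\R^N$ and $1\le k\le N$, define
\[
A_k(\zeta)=\max_{i_1<\dots<i_k}\ \min_{1\le j\le k}\big\lfloor(-1)^{j-1}\zeta_{i_j}\big\rfloor_+,\qquad
\Theta_k(\zeta)=A_k(\zeta)-A_k(-\zeta).
\]
The map $\Theta:\R^N\to\R^N$ is continuous and odd. For $\epsilon=\pm1$, we have $A_k(\epsilon\zeta)>0$ exactly when $\zeta$ contains the word with $k$ letters that begins with $\epsilon$. If this word is $\sigma(\zeta)$, then $\epsilon\,\Theta_k(\zeta)>0$. So $\Theta$ vanishes only at the origin, and Borsuk's theorem shows that $\deg(\Theta,\operatorname{int}B,0)$ is odd.

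Suppose the conclusion is false. Let $z\in\partial B$, and let $\sigma(z)$ have $k$ letters and begin with $\epsilon$. Then
\[
\epsilon\,\Theta_k(z)>0,\qquad \epsilon\,\Theta_k(R(z))\le0,\qquad \Theta(R(z))\ne0 .
\]
Hence $(1-\theta)\Theta(z)-\theta\,\Theta(R(z))\ne0$ for all $\theta\in[0,1]$. By homotopy invariance, $-\Theta\circ R$ has odd degree. It therefore vanishes somewhere in $B$, and so does $R$, a contradiction.
\end{proof}

Identify $\Gamma$ with $(0,1)$ by an increasing homeomorphism. For $z\in B$, split $(0,1)$ into consecutive intervals of lengths $|z_1|,\dots,|z_N|$ and $1-\sum_i|z_i|$. On the $i$-th interval, $i\le N$, let $\beta_z=g^+$ if $z_i>0$ and $\beta_z=g^-$ if $z_i<0$. On the last interval let $\beta_z=g^+$.

The control $\beta_z$ has at most $N$ switches, and for $z\in\partial B$ it is of type $\sigma(z)$. The map $z\mapsto\beta_z$ is continuous into $L^1_{loc}(\Gamma)$. By Lemma \ref{compact}, $z\mapsto F(\beta_z)$ is continuous. We also set
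\[
\pi_\rho(y)=\operatorname{sgn}(y)\,\lfloor|y|-\rho\rfloor_+,
\]
and we apply $\pi_\rho$ to vectors entry by entry.

\medskip\noindent
{\bf Proof of Theorem \ref{main}.}
Fix $\rho\ge0$. We show that exactly one of the following holds:
\begin{itemize}
\item[(a)] $\|\psi-Sg\|_{L^\infty}\le\rho$ for some $g\in\U$;
\item[(b)] for some $\sigma$ and some $\beta$ of type $\sigma$, the function $\psi-S\beta$ contains $\sigma$ above the level $\rho$.
\end{itemize}
For $\rho=0$ this is the first assertion. The general case gives \eqref{dual}, where the minimum is attained by Lemma \ref{compact}.

{\bf 1.} If (a) and (b) both hold, then $Sg-S\beta$ contains $\sigma$. This contradicts Lemma \ref{nec}.

{\bf 2.} Assume that (b) fails. Take bounded intervals $I_1<\dots<I_N$, let $c_i$ be the average of $\psi$ over $I_i$, and set
\[
R(z)=\pi_\rho\big(c-F(\beta_z)\big),\qquad z\in B .
\]
If $\pm R_i(z)>0$, then $\pm(\psi-S\beta_z)>\rho$ on a subset of $I_i$ of positive measure. Since (b) fails, $R(z)$ does not contain $\sigma(z)$ for any $z\in\partial B$. By Lemma \ref{degree}, $R$ has a zero. Thus some bang-bang control $\beta$ satisfies
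\begin{equation}\label{cells}
\Big|\int_{I_i}(\psi-S\beta)\,dx\Big|\le\rho\,|I_i|,\qquad i=1,\dots,N.
\end{equation}

{\bf 3.} Apply Step 2 to the open dyadic intervals of length $2^{-\nu}$ contained in $(a,b)\cap(-\nu,\nu)$, and call the resulting control $\beta^\nu$. By Lemma \ref{compact}, a subsequence of $S\beta^\nu$ converges weakly$^*$ to $Sg$ for some $g\in\U$. Summing \eqref{cells} and passing to the limit, we find $|\int_I(\psi-Sg)\,dx|\le\rho|I|$ for every dyadic interval $I\subset(a,b)$. This gives (a). \qed

\medskip\noindent
{\bf Proof of Theorem \ref{finite}.}
{\bf 1.} Let $\beta$ be as in (ii), and suppose that $|c-F(g)|_\infty<|c-F(\beta)|_\infty$ for some $g\in\U$. Then $\sigma_j(F_{i_j}(g)-F_{i_j}(\beta))>0$ for all $j$, so $Sg-S\beta$ contains $\sigma$. This contradicts Lemma \ref{nec}. Hence $\beta$ is a minimizer, and (i) fails.

{\bf 2.} If (i) fails, then $E(z)=c-F(\beta_z)$ has no zero in $B$. For $0<\delta<1$, neither has the continuous map
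\[
R_\delta(z)=\pi_{(1-\delta)|E(z)|_\infty}\big(E(z)\big).
\]
Lemma \ref{degree} gives $z_\delta\in\partial B$ and indices $i_0<\dots<i_n$ such that, with $\sigma=\sigma(z_\delta)$,
\[
\sigma_jE_{i_j}(z_\delta)>(1-\delta)\,|E(z_\delta)|_\infty,\qquad j=0,\dots,n .
\]
Along a sequence $\delta\to0$, the word and the indices are constant and $z_\delta\to z$. Since empty arcs are allowed, $\beta_z$ is of type $\sigma$. It satisfies (ii). \qed

\begin{remark}
These proofs apply to any map $S$ satisfying Lemmas \ref{compact} and \ref{sturm}. In particular, for the Cauchy problem with $h=0$, both theorems hold for every locally Lipschitz flux. Lemma \ref{sturm} then follows by approximating the flux. Lemma \ref{compact} holds because $S$ is weakly$^*$ continuous on $\U$: the primitives of entropy solutions are the viscosity solutions of $\partial_tv+f(\partial_xv)=0$, which are stable under locally uniform convergence of the data.
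\end{remark}

\section{Fluxes with one inflection point}\label{s3}

Throughout this section we assume {\bf (H2)}.

\subsection{Polygonal characteristics}

Let $p>0$. The function $q\mapsto f(q)-f(p)-f'(p)(q-p)$ is positive on $[0,\infty)\setminus\{p\}$, is concave on $(-\infty,0]$, and tends to $-\infty$ as $q\to-\infty$. So it has exactly one further zero $p^\sharp<0$, which is simple. The case $p<0$ is symmetric. In both cases
\[
f'(p^\sharp)>f'(p),\qquad \frac{dp^\sharp}{dp}=\frac{f''(p)(p^\sharp-p)}{f'(p^\sharp)-f'(p)}<0,
\]
and the jump with left state $p^\sharp$, right state $p$ and speed $f'(p)$ satisfies Oleinik's chord condition.

It follows that $f'(p_k)$ is strictly increasing in $k$, and that its derivative in $p$ has the sign of $p$. Therefore $\lambda_k>\lambda_{k-1}$ and $\lambda_k'>0$ on $\Omega_1$. Also, $p^\sharp\to0$ as $p\to0$, because the tangent at $0$ meets the graph only at $0$. Finally, $f'(q^\sharp)-f'(q)$ has a positive minimum on each compact set not containing $0$. Hence the sequence $p_k$ leaves $[m,M]$ after a number of steps that is locally bounded in $p\ne0$.

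We use the following theorem of Dafermos \cite{Da}, also stated in \cite[Theorem 5.4]{Mar}. Those references have the opposite sign of $f''$, which corresponds to the reflection $x\mapsto-x$.

\smallskip
\emph{Let $u$ be an entropy solution with $BV$ initial datum, and let $p=u(T,x-)\ne0$. The minimal backward generalized characteristic $\xi$ from $(T,x)$ is a polygon with finitely many sides, and $u(t,\xi(t)\pm)=p_k$ in the interior of its $k$-th side.}

\smallskip
Since both traces equal $p_k$, this polygon is a characteristic in our sense. Minimal characteristics are nondecreasing in $x$.

Given a bounded entropy solution $u$, let $v$ be a Lipschitz function with $\partial_xv=u$ and $\partial_tv=-f(u)$. Write $u_1|u_2$ for the function equal to $u_1$ on the left of a given curve and to $u_2$ on its right.

\begin{lemma}\label{char}
\begin{itemize}
\item[(a)] Being a characteristic is preserved when the data $(x,p,\tau_k)$ of the polygons converge and the solutions converge boundedly in $L^1_{loc}$.
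\item[(b)] Along a side of a characteristic carrying $p\ne0$, we have $\frac{d}{dt}v(t,\xi(t))=pf'(p)-f(p)$. Moreover, $u=p$ at every Lebesgue point of $u$ in the interior of that side.
\item[(c)] If $u_1|p$ and $p|u_2$ are entropy solutions near a point of a side, then so is $u_1|u_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), pass to the limit in the entropy inequalities. For (c), note that $\eta(u_1|u_2)=\eta(u_1|p)+\eta(p|u_2)-\eta(p)$ for every function $\eta$, so the entropy inequalities add.

For (b), the weak solution $p|u$ has a Lipschitz potential. Up to constants, it equals $py-tf(p)$ at points $(t,y)$ on the left of the side, and $v$ on the right. Its continuity gives the formula. Blowing up $p|u$ at a Lebesgue point of $u$ with value $q$, we find that the jump $p|q$ with speed $f'(p)$ is an entropy solution. The Rankine--Hugoniot condition gives $q\in\{p,p^\sharp\}$. The Lax inequality $f'(q)\le f'(p)$ excludes $p^\sharp$.
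\end{proof}

The next result shows that the final profile determines the characteristics.

\begin{proposition}\label{rigid}
Let $g\in\U$ and $\psi=Sg$. For almost every $x$ with $\psi(x)\neq0$, the approximate derivatives in \eqref{tk} exist, \eqref{O} holds, and $\xi_\psi(\cdot,x)$ is a characteristic of $u=u_g$. These polygons are nondecreasing in $x$.
\end{proposition}

\begin{proof}
{\bf 1.} Choose $g^\nu\in\U\cap BV$ converging to $g$ in $L^1_{loc}$. The solutions $u^\nu$ converge to $u$ in $C([0,T];L^1_{loc})$. Their minimal backward characteristics $\xi^\nu(t,x)$ are uniformly Lipschitz in $t$ and nondecreasing in $x$. Along a subsequence, $\xi^\nu\to\xi$ pointwise, by Helly's theorem, and $u^\nu(T,x-)\to\psi(x)$ almost everywhere.

Let $x$ be such a point, with $\psi(x)\ne0$. The number of sides of $\xi^\nu(\cdot,x)$ stays bounded. Hence $\xi(\cdot,x)$ is a polygon with $p=\psi(x)$ and vertex times $T=s_0\ge s_1(x)\ge\cdots$. These times are determined by the curve, since the $\lambda_k$ are distinct, and they are measurable in $x$. The polygon is a characteristic of $u$ by Lemma \ref{char}(a), and $p_k\in[m,M]$ whenever $s_k>0$. It remains to prove, for a.e.\ $x$, that $s_k=\tau_k$ and that $t_k'\le0$ on $\Omega_k$.

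{\bf 2.} Fix a countable dense set $\mathcal T\subset(0,T)$ of times $r$ such that $(r,y)$ is a Lebesgue point of $u$ for a.e.\ $y$. At such points $v$ is differentiable and $\partial_xv=u$. The derivative of a monotone function vanishes a.e.\ on the preimage of a null set. So, for a.e.\ $x$ and all $r\in\mathcal T$, the derivative $\partial_x\xi(r,x)$ exists, and either it vanishes or $(r,\xi(r,x))$ is a Lebesgue point. Using the Lipschitz continuity of $v$ in the first case and Lemma \ref{char}(b) in the second, we obtain
\begin{equation}\label{chain}
\partial_x\big[v(r,\xi(r,x))\big]=p_k(x)\,\partial_x\xi(r,x)\qquad\text{if }r\in\mathcal T\cap(s_{k+1}(x),s_k(x)).
\end{equation}

{\bf 3.} Up to a null set, split $\{\psi\ne0\}$ into countably many measurable sets $C$ with the following properties. On $C$, the sign of $\psi$ and the finite set $K=\{k:s_k>s_{k+1}\}$ are constant. For each $k\in K$, two fixed times of $\mathcal T$ lie in $(s_{k+1},s_k)$. Every $x\in C$ is a density point of $C$, is as in Step 2, and satisfies $\partial_xv(T,x)=\psi(x)$.

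Fix $C$. Primes on functions of $x$ now denote derivatives along $C$, which are approximate derivatives. For $k\in K$, the slope and the intercept of the $k$-th side are computed from the values of $\xi$ at the two fixed times, so they are differentiable along $C$. Hence so are all the $p_j$ and $\lambda_j$. So are the vertices $(s_j,X_j)$, where $X_j=\xi(s_j,x)$, since each is an endpoint of the polygon or the intersection of two sides with different slopes. Define
\[
D_j(t)=\big(X_j+(t-s_j)\lambda_j\big)' .
\]
Then $D_j(s)=X'-\lambda_js'$ at either endpoint $(s,X)$ of the $j$-th side. The monotonicity of $\xi$ gives
\begin{equation}\label{Dpos}
D_k\ge0\quad\text{on }[s_{k+1},s_k],\qquad k\in K .
\end{equation}

Let $(s,X)$ be an endpoint of the side $k\in K$, let $Z=v(s,X)$, and let $r$ be one of the fixed times on this side. By Lemma \ref{char}(b),
\[
Z=v(r,\xi(r,x))+(s-r)\big(p_k\lambda_k-f(p_k)\big),\qquad X=\xi(r,x)+(s-r)\lambda_k .
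\]
Differentiating and using \eqref{chain}, we get
\begin{equation}\label{Z}
Z'=p_kX'-f(p_k)\,s' .
\end{equation}
For $k=\min K$ and $(s,X)=(T,x)$, this reads $p_0=p_k$. Thus $0\in K$.

{\bf 4.} Let $k<l$ be consecutive elements of $K$, and let $(s,X)$ be the common vertex of the two sides. Writing \eqref{Z} for both sides gives $X'=\bar\lambda s'$, where $\bar\lambda$ is the mean of $f'$ between $p_k$ and $p_l$. Therefore
\[
D_j(s)=(\bar\lambda-\lambda_j)\,s',\qquad k\le j\le l .
\]
If $l=k+1$, then $\bar\lambda=\lambda_k$. So $D_k(s)=0$, and $D_l(s)\ge0$ gives $s'\le0$.

If $l\ge k+2$, then $\lambda_k<\bar\lambda<\lambda_l$. Indeed, $f'<\lambda_l$ strictly between $p_k$ and $p_l$. If these states have the same sign, then also $f'>\lambda_k$ there. Otherwise $p_{k+1}$ lies between them; the mean of $f'$ between $p_k$ and $p_{k+1}$ is $\lambda_k$, and $f'>\lambda_k$ between $p_{k+1}$ and $p_l$. Now \eqref{Dpos}, applied to both $k$ and $l$, forces $s'=0$.

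In all cases we have shown that
\begin{equation}\label{focus}
D_{j-1}(s_j)=0,\qquad s_j'\le0\qquad\text{whenever $j\ge1$ and $s_j>0$}.
\end{equation}

{\bf 5.} We have $D_0(t)=1+(t-T)\lambda_0'$. If $s_1=0$ on $C$, then \eqref{Dpos} gives $C\cap\Omega_1=\emptyset$. Otherwise \eqref{focus} gives $C\subset\Omega_1$ and $s_1=t_1$.

Suppose that $C\subset\Omega_k$ and $s_k=t_k$. By \eqref{focus}, $t_k'\le0$ and $X_k'=\lambda_{k-1}t_k'$. Hence
\begin{equation}\label{Dk}
D_k(t)=-(\lambda_k-\lambda_{k-1})t_k'+(t-t_k)\lambda_k'=\lambda_k'\,(t-t_{k+1}).
\end{equation}
If $s_{k+1}>0$, then \eqref{focus} gives $s_{k+1}=t_{k+1}$, so $C\subset\Omega_{k+1}$. If $s_{k+1}=0$, then $k\in K$, and \eqref{Dpos} gives $t_{k+1}\le0$, so $C\cap\Omega_{k+1}=\emptyset$. The proof is complete by induction.
\end{proof}

\subsection{Construction of attainable profiles}

\noindent
{\bf Proof of Theorem \ref{explicit}.}
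Part (i) is contained in Proposition \ref{rigid}. We prove (ii).

{\bf 1.} Let $J$ be a component of $\R\setminus\{x_i\}$, and assume that \eqref{O} holds on $J$. We work inside $J$, where the sets $\Omega_k$ are open. The function $\tau_1=T-1/\max\{\lambda_0',1/T\}$ is continuous. Since $\tau_{k+1}=\lfloor t_{k+1}\rfloor_+$ on $\Omega_k$ and $0\le\tau_{k+1}\le\tau_k$, all the $\tau_k$ are continuous. They are nonincreasing, because $\tau_k'\le0$ where $\tau_k>0$.

By the bounds on $p_k$ in \eqref{O}, each point lies in only finitely many $\Omega_k$. By monotonicity, only finitely many $\tau_k$ are nonzero near any given point of $J$. The same holds near a finite endpoint of $J$, where $\psi$ has a nonzero limit. So the limit polygons in (J) exist.

Moreover, $t_k'<0$ on $\Omega_k$. Indeed, if $t_k'(x)=0$, then $t_{k+1}-t_k$ attains its maximum $0$ at $x$. This gives $x\in\Omega_{k+1}$ and $t_{k+1}'(x)=0$. By induction $x$ would lie in every $\Omega_j$, which is impossible. In particular $\tau_{k+1}<\tau_k$ on $\Omega_k$.

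{\bf 2.} Suppose $\psi=Sg$ with $g\in\U$. By Proposition \ref{rigid} and continuity, \eqref{O} holds outside the points $x_i$. Let $x\to x_i\pm$ along points where the conclusion of Proposition \ref{rigid} holds. By Step 1 and Lemma \ref{char}(a), condition (J) holds with $w_i=u_g$. This proves necessity.

{\bf 3.} Conversely, assume \eqref{O} and (J), and write $\xi=\xi_\psi$. On each layer
\[
W_k=\{(t,x):\ x\in J,\ \tau_{k+1}(x)<t<\tau_k(x)\}
\]
the function $\xi$ is smooth. On $W_0$ we have $\partial_x\xi=1+(t-T)\lambda_0'>0$, and this expression vanishes at $t=t_1$ when $x\in\Omega_1$. Set $X_k=\xi(t_k,x)$ on $\Omega_k$. By induction, as in \eqref{Dk}, we find for $k\ge1$
\[
X_k'=\lambda_{k-1}t_k'\quad\text{on }\Omega_k,\qquad \partial_x\xi=\lambda_k'(t-t_{k+1})>0\quad\text{on }W_k .
\]
For $0<t<T$, each equation $\tau_k(x)=t$ has at most one solution in $J$. Thus $\xi(t,\cdot)$ is continuous and strictly increasing on $J$. We can therefore define $u$, in the open region swept by these polygons, by
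\[
u(t,\xi(t,x))=p_k(x),\qquad (t,x)\in W_k .
\]

This is a classical solution on the image of each layer. The images are separated by the smooth curves $x\mapsto(t_k,X_k)$, which are disjoint and locally finite. The $k$-th curve has speed $X_k'/t_k'=f'(p_{k-1})$. The function $u$ extends continuously to it from each side, with left value $p_{k-1}^\sharp$ and right value $p_{k-1}$. These jumps are admissible, so $u$ is an entropy solution in the region, with values in $[m,M]$.

{\bf 4.} For $x\in J$, the solution $u$ is smooth near the open $k$-th side of $\xi(\cdot,x)$ and equals $p_k(x)$ on it. Hence $p_k|u$ and $u|p_k$ are entropy solutions there. Let $x$ tend to an endpoint of $J$. In the limit, $u$ extended across a side of the limit polygon by the state carried on that side is an entropy solution.

Now insert $w_i$ between $\xi(\cdot,x_i-)$ and $\xi(\cdot,x_i+)$, for each $i$. If these two polygons share a segment, they carry the same state on it. Indeed, by Lemma \ref{char}(b) the two states have the same values of $f'(p)$ and of $pf'(p)-f(p)$, and the graph of $f$ has no double tangent. By Lemma \ref{char}(c), the resulting function $U$ is an entropy solution on $(0,T)\times\R$ away from finitely many points. Since $U$ is bounded, a cutoff argument removes these points.

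By \cite{Pa}, $U$ has a strong trace $g$ at $t=0$. Then $g\in\U$ and $U=u_g$. Near each point $(T,x)$ with $x\notin\{x_i\}$, the function $U$ is the classical solution with final value $\psi$. Hence $Sg=\psi$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{nofinite}.}
{\bf 1.} We first construct an attainable profile whose characteristics are refracted $N$ times. Choose $0<p_*<p^*$ so small that $m<p_k<M$ for all $p\in[p_*,p^*]$ and $k\le N$. With dots denoting derivatives in $p$, set
\[
\Lambda_k(p)=f'(p_k),\qquad \alpha_k=(\Lambda_k-\Lambda_{k-1})/\dot\Lambda_k>0 .
\]
Put $\theta_{N+1}\equiv1$, and solve successively the linear equations
\[
\alpha_k\dot\theta_k=\theta_{k+1}-\theta_k,\qquad\theta_k(p_*)=0,\qquad k=N,\dots,1 .
\]
The differences $d_k=\theta_{k+1}-\theta_k$ satisfy $\dot d_N+d_N/\alpha_N=0$ with $d_N(p_*)=1$. For $k<N$, they satisfy $\dot d_k+d_k/\alpha_k=d_{k+1}/\alpha_{k+1}$ with $d_k(p_*)=0$. Therefore
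\[
0<\theta_1<\dots<\theta_N<1\qquad\text{on }(p_*,p^*].
\]

Fix $A>T/\theta_1(p^*)$, so that $A>T$, and let
\[
x(p)=A\int_{p_*}^pf''(q)\,\theta_1(q)\,dq,\qquad x^*=x(p^*).
\]
Define $\psi_0$ on $(0,x^*)$ as the inverse of $p\mapsto x(p)$. Set $\psi_0=(p_*)_N$ for $x\le0$ and $\psi_0=p^*$ for $x\ge x^*$.

On $(0,x^*)$ we have $\lambda_0'=1/(A\theta_1)$. Thus \eqref{tk} gives $t_k=T-A\theta_k$, for $k\le N+1$, wherever $t_k$ is defined. Hence \eqref{O} holds and $\Omega_{N+1}=\emptyset$. As $x\to0+$, the times $\tau_1,\dots,\tau_N$ tend to $T$. So both limit polygons at $0$ are the straight line carrying $(p_*)_N$. At $x^*$, both are the straight line carrying $p^*$, by the choice of $A$. Condition (J) holds with constant solutions, and Theorem \ref{explicit} gives $\psi_0\in\A$.

{\bf 2.} Fix an open interval $J$ with $\bar J\subset\Omega_N$. On $\bar J$ we have $t_1>\dots>t_N>0>t_{N+1}$. For positive increasing profiles, the recursion reads
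\[
t_1=T-\frac1{f''(\psi)\psi'},\qquad t_{k+1}=t_k+\frac{\alpha_k(\psi)}{\psi'}\,t_k' .
\]
So $t_k$ is a smooth function of $(\psi,\dots,\psi^{(k)})$, and $t_{N+1}$ is affine in $\psi^{(N+1)}$ with a positive coefficient. By Theorem \ref{explicit}(ii), there is $\delta>0$ such that
\begin{equation}\label{open}
\psi_0+\phi\in\A\qquad\text{if }\ \phi\in C^\infty,\quad \operatorname{supp}\phi\subset\bar J,\quad\|\phi\|_{C^{N+1}}\le\delta .
\end{equation}

Fix $\bar x\in J$ and $\chi\in C_c^\infty(\R)$ with $\chi^{(N+1)}(0)>0$. Set
\[
\phi_\varepsilon(x)=\varepsilon^{N+1/2}\chi\Big(\frac{x-\bar x}{\varepsilon}\Big),\qquad\psi=\psi_0+\phi_\varepsilon .
\]
As $\varepsilon\to0$, we have $\|\phi_\varepsilon\|_{C^N}\to0$ and $\phi_\varepsilon^{(N+1)}(\bar x)\to+\infty$. So, for small $\varepsilon$, the profile $\psi$ has $\bar J\subset\Omega_N$ and $t_{N+1}(\bar x)>t_N(\bar x)$. By Theorem \ref{explicit}, $\psi\notin\A$.

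{\bf 3.} Take $\chi_0\in C_c^\infty(J)$ equal to $1$ near $\bar x$. Then $\chi_0\phi_\varepsilon=\phi_\varepsilon$ for small $\varepsilon$. Given $N+1$ points, let $P$ be the Hermite interpolation polynomial of $\phi_\varepsilon$ at those lying in $J$, with $P=0$ if there are none. Newton's formula involves only divided differences of order at most $N$. Hence
\[
\|\chi_0P\|_{C^{N+1}}\le C\,\|\phi_\varepsilon\|_{C^N},
\]
with $C$ independent of the points and of $\varepsilon$. Fix $\varepsilon$ so small that the right-hand side is at most $\delta$. By \eqref{open}, $\tilde\psi=\psi_0+\chi_0P$ belongs to $\A$. The difference $\tilde\psi-\psi=\chi_0(P-\phi_\varepsilon)$ vanishes at all the given points, with their multiplicities.

Finally, suppose that $\psi-S\beta$ contains the type $\sigma$ of $\beta$, with $n\le N$. Choose $e_j\in E_j$ that are continuity points of $\psi$ and Lebesgue points of $S\beta$. Let $\tilde\psi\in\A$ agree with $\psi$ at these points, as above. Then $\tilde\psi-S\beta$ also contains $\sigma$, which contradicts Lemma \ref{nec}. \qed

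\section{Some applications}\label{s4}

We return to the two nonconvex models considered in \cite{AN}, with $h=0$.

\subsection{Traffic flow}

The Bonzani--Mussone flux $f(u)=u\,e^{-u/(2-u)}$, $0\le u\le2$, extends to a flux satisfying {\bf (H1)}. Fix any measurable initial density and downstream datum with values in $[0,2]$. Let the upstream density be a control, constrained between two levels in $[0,2]$.

For every $T>0$, Theorem \ref{main} describes all attainable densities, including those with shocks and critical values. By Theorem \ref{finite}, any attainable list of mean densities on $N$ disjoint stretches of road is produced by switching at most $N$ times between the two levels. If a list is not attainable, a best uniform approximation is produced with at most $N-1$ switches, and the alternation of its errors certifies that it is optimal.

\subsection{Sedimentation}

Consider Kynch's model with $f(u)=-u(1-u)^2$ on the line, with initial data in $[0,1]$ as controls. It satisfies {\bf (H2)} in the variables $u-\frac23$ and $-x$. In the original variables, \eqref{tk} becomes
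\[
p_k=\tfrac23+(-2)^k\big(\psi-\tfrac23\big),\qquad t_1=T-\frac1{(4-6\psi)\psi'},\qquad
t_{k+1}=t_k+\frac38\,\frac{\psi-\frac23}{\psi'}\,t_k' .
\]
The bounds $0\le p_k\le1$ require $\psi\ge\frac12$ on $\Omega_1$, $\psi\le\frac34$ on $\Omega_2$, and $\psi\ge\frac58$ on $\Omega_3$.

By Theorem \ref{explicit}, Oleinik's inequality $(4-6\psi)\psi'\le1/T$ therefore holds a.e.\ where an attainable profile is below $\frac12$. Where $\psi>\frac34$, it can fail only if the second order inequality $t_2\le0$ holds. Where $\frac12\le\psi<\frac58$, it can fail only if $t_2\le0$ or $t_3\le0<t_2\le t_1$. Conditions of higher and higher order appear as $\psi$ approaches the inflection point $\frac23$.

\section{Appendix}

Let $H(t)=\int_0^th(s)\,ds$. The function $w=u-H$ solves $\partial_tw+\partial_xf(w+H(t))=0$. Fix $\bar c\ge\|g^\pm-H\|_{L^\infty}$, and let $L>0$ be a Lipschitz constant of $f$ on $\{|u|\le\bar c+\|H\|_{L^\infty}\}$. For $|c|\le\bar c$, set
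\[
\eta_c^\pm(u)=\lfloor u-c-H\rfloor_\pm,\qquad q_c^\pm(u)=\pm{\bf 1}_{\{\eta^\pm_c(u)>0\}}\big(f(u)-f(c+H)\big).
\]
Let $d\mu=dx$ on the base of $\Gamma$ and $d\mu=L\,dt$ on its sides. Then $u_g$ is the unique function with $|u-H|\le\bar c$ such that
\begin{equation}\label{ent}
\int_0^T\!\!\int_a^b\big(\eta_c^\pm(u)\,\partial_t\varphi+q_c^\pm(u)\,\partial_x\varphi\big)\,dx\,dt+\int_\Gamma\eta_c^\pm(g)\,\varphi\,d\mu\ge0
\end{equation}
for both signs, all $|c|\le\bar c$, and all nonnegative $\varphi\in C^1_c([0,T)\times\R)$.

On a bounded interval, existence and uniqueness for this formulation are proved in \cite{Vo}. It is also proved there that explicit monotone finite volume schemes, with averaged initial and boundary data, converge to this solution in $L^1$ under a CFL condition. On the line, $u_g$ is Kruzhkov's solution.

For $\varphi\in C_c^1(a,b)$, the functions $t\mapsto\int u_g\varphi\,dx$ are uniformly Lipschitz. Hence $L^1_{loc}$ convergence of solutions in $(t,x)$ implies weak$^*$ convergence at $t=T$. The same holds for conservative schemes.

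\medskip\noindent
{\bf Proof of Lemma \ref{compact}.}
Let $g_\nu\in\U$. Since $f$ is not affine on any interval, Tartar's theorem \cite{Ta} gives a subsequence of $u_{g_\nu}$ converging in $L^1_{loc}$ to an entropy solution $u$. Then $Sg_\nu\to u(T,\cdot)$ weakly$^*$. If $g_\nu\to g$ in $L^1_{loc}$, we pass to the limit in \eqref{ent} and find $u=u_g$. This proves the second assertion.

In general, $u$ satisfies the $+$ inequality in \eqref{ent} with datum $g^+$, and the $-$ inequality with datum $g^-$. Since $f$ is not constant on any interval, Panov's theorem \cite{Pa} shows that the bounded entropy solution $u$ has a strong trace $\gamma$ on $\Gamma$. Define
\[
b_c^\pm=\eta_c^\pm(\gamma)\ \text{ at }t=0,\qquad b_c^\pm=q_c^\pm(\gamma)/L\ \text{ at }x=a,\qquad b_c^\pm=-q_c^\pm(\gamma)/L\ \text{ at }x=b .
\]
Because $u$ is an entropy solution in the interior, \eqref{ent} is equivalent to $b_c^\pm\le\eta_c^\pm(g)$ a.e.\ on $\Gamma$. We know that $b_c^\pm\le\eta_c^\pm(g^\pm)$. By the choice of $L$, we also have $b_c^\pm\le\eta_c^\pm(\gamma)$.

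Let $g\in\U$ be the pointwise median of $g^-,\gamma,g^+$. Then $\min\{\gamma,g^+\}\le g\le\max\{\gamma,g^-\}$. Since $\eta_c^+$ is nondecreasing and $\eta_c^-$ is nonincreasing, $b_c^\pm\le\eta_c^\pm(g)$. Thus $u=u_g$, and $u(T,\cdot)\in\A$. \qed

\medskip\noindent
{\bf Proof of Lemma \ref{sturm}.}
{\bf 1.} By Lebesgue's differentiation theorem, a function contains $\sigma$ if and only if its integrals over some bounded intervals $I_0<\dots<I_n$ have the signs $\sigma_0,\dots,\sigma_n$. So containing $\sigma$ is a weakly$^*$ open condition. By finite speed of propagation, the case of the line reduces to that of a large interval with equal boundary data. We may therefore assume that $(a,b)$ is bounded.

{\bf 2.} Suppose that each entry of a vector $\zeta'$ is a nonnegative combination of a block of consecutive entries of $\zeta$, and that each block ends no later than the next one begins. Then every word contained in $\zeta'$ is contained in $\zeta$. Indeed, for each selected entry of $\zeta'$, choose an entry of the same sign in its block. The chosen indices are nondecreasing, and consecutive ones differ because the signs alternate.

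{\bf 3.} Let $\Delta x=(b-a)/J$ and $\Delta t=T/K$, where $\kappa=L\Delta t/\Delta x\le\frac12$ is fixed and small enough for the convergence theorem of \cite{Vo}. Let $f^k(w)$ be the average of $f(w+H(t))$ over the $k$-th time step. For $1\le i\le J$ and $0\le k<K$, consider the monotone scheme
\[
w_i^{k+1}=w_i^k-\frac{\Delta t}{\Delta x}\big(\Phi^k(w_i^k,w_{i+1}^k)-\Phi^k(w_{i-1}^k,w_i^k)\big),\qquad
\Phi^k(p,q)=\frac{f^k(p)+f^k(q)+L(p-q)}2 .
\]
The values $w_i^0$, $w_0^k$ and $w_{J+1}^k$ are the averages of $g-H$ over the corresponding arcs of $\Gamma$.

Let $d_i^k$ be the difference of the discrete solutions with data $g$ and $\tilde g$. For fixed $k$, write $f^k(w_i^k)-f^k(\tilde w_i^k)=c_id_i^k$ with $|c_i|\le L$, and set
\[
e_{i+1/2}=\frac{\Delta t}{2\Delta x}\Big((L+c_i)\,d_i^k+(L-c_{i+1})\,d_{i+1}^k\Big).
\]
Subtracting the two schemes gives
\begin{equation}\label{fact}
d_i^{k+1}=e_{i-1/2}+(1-2\kappa)\,d_i^k+e_{i+1/2}.
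\end{equation}
Consider the vectors
\[
\zeta^k=\big(d_0^{K-1},\dots,d_0^k,\ d_1^k,\dots,d_J^k,\ d_{J+1}^k,\dots,d_{J+1}^{K-1}\big),\qquad \zeta^K=(d_1^K,\dots,d_J^K).
\]
One obtains $\zeta^{k+1}$ from $\zeta^k$ by first inserting $e_{i+1/2}$ between $d_i^k$ and $d_{i+1}^k$, and then forming the sums \eqref{fact} and discarding $d_0^k$ and $d_{J+1}^k$. Step 2 applies to both operations.

If $Sg-S\tilde g$ contains $\sigma$, then so does $\zeta^K$ on a fine mesh, by Step 1. Hence $\zeta^0$ contains $\sigma$. The entries of $\zeta^0$ are the averages of $g-\tilde g$ over consecutive arcs of $\Gamma$, so $g-\tilde g$ contains $\sigma$. \qed

\end{document}
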